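\documentclass[11pt]{article}

\usepackage{enumerate,xspace}
\usepackage{amsmath,amssymb,mathrsfs}

\title{Extensive completions without products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\phi}{\varphi}
\newcommand{\X}{\ensuremath{\mathbf X}\xspace}
\newcommand{\Y}{\ensuremath{\mathbf Y}\xspace}
\newcommand{\C}{\ensuremath{\mathscr C}\xspace}
\newcommand{\D}{\ensuremath{\mathscr D}\xspace}
\newcommand{\E}{\ensuremath{\mathscr E}\xspace}
\newcommand{\Om}{\mathcal O}
\newcommand{\Total}{\mathsf{Total}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\Fam}{\mathsf{Fam}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Spec}{\mathsf{Spec}}
\newcommand{\Cex}{\C_{\mathrm{ex}}}
\newcommand{\Dex}{\D_{\mathrm{ex}}}
\newcommand{\rst}[1]{\overline{#1}}
\newcommand{\eq}[2]{[\![#1=#2]\!]}
\newcommand{\down}{{\downarrow}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\newtheorem{theorem}{Theorem}[section]
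\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{preremark}[theorem]{Remark}
\newtheorem{preexample}[theorem]{Example}
\newenvironment{remark}{\begin{preremark}\rm}{\end{preremark}}
\newenvironment{example}{\begin{preexample}\rm}{\end{preexample}}

\newcommand{\proof}{\noindent{\sc Proof:}\xspace}
\def\endproof{~\hfill$\Box$\vskip 10pt}

\begin{document}

\maketitle

\begin{abstract}
Cockett and Lack described the extensive completion of a distributive
category by forming a restriction category, splitting its restriction
idempotents, and taking total maps. We give a description of this kind for
every category with coproducts. No products are needed, and the coproducts
may be finite or infinite. The main step is an explicit construction of the
free extensive restriction category on a restriction category with
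restriction coproducts.

We then determine when a category embeds in its completion. There is a fully
faithful coproduct-preserving functor into an extensive category exactly
when every map into a coproduct has a unique decision and every injection is
a regular monomorphism. For finite coproducts this is a single first-order
condition. We also give a criterion for the existence of a faithful such
functor, and prove that it is not equivalent to any first-order sentence.
\end{abstract}


\section{Introduction}

A category with coproducts is extensive if each map into a coproduct cuts its
domain into a coproduct of pieces, one over each summand, in an essentially
unique way \cite{CLW,cockett}. When a category \C with coproducts lacks this
property, one can try to impose it while keeping the coproducts already
present. An {\em extensive completion} of \C is a coproduct-preserving
functor $N:\C\to\Cex$, with $\Cex$ extensive, such that for every extensive
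\E composition with $N$ is an equivalence between the categories of
coproduct-preserving functors $\Cex\to\E$ and $\C\to\E$. Its existence is to
be expected on general grounds. The problem is to say what its objects and
maps are, and how much of \C survives in it.

Three earlier constructions bear on this problem.

\begin{enumerate}[A.]
\item The category $\Fam(\C)$ of families is always extensive \cite{CLW}, but
its coproducts are new ones, and those of \C are not preserved.
\item For a distributive category \D, Cockett and Lack constructed a
completion which is universal among functors preserving finite products and
finite coproducts \cite{extcomp}. In \cite[Theorem~5.13]{restiii} they
identified it as $\Total(K_r(\D_{+1}))$: one takes the Kleisli category of
the monad $+1$, splits the restriction idempotents, and keeps the total maps.
The products are used to copy an input, so that it can be tested and still
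be available afterwards.
\item Garner \cite{garner} associated a behaviour category to each monad with
rank on $\Set$. Garner, Renata, and Wu \cite{GRW} refined this to a localic
category, and used it to adjoin to the monad operations which predict the
outcome of a computation without performing it. No products are involved,
but in our terms every object is a copower of a single one, and every map is
total.
\end{enumerate}

As in the second of these, we work with restriction categories \cite{resti}.
In such a category each $f:A\to B$ has a {\em restriction} $\rst f:A\to A$,
recording where $f$ is defined, and the following hold whenever they make
sense:
\begin{enumerate}[{[\bf R.1]}]
\item $f\rst f=f$;
\item $\rst f\,\rst g=\rst g\,\rst f$;
\item $\rst{g\rst f}=\rst g\,\rst f$;
\item $\rst gf=f\rst{gf}$.
\end{enumerate}
Extensivity for restriction categories is expressed by the existence of
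certain maps called decisions; the facts we need about them are collected in
Section~\ref{sect:decisions}. Cockett and Lack noted that decisions can be
added freely, and asked for a description of the result
\cite[Section~3.1]{restiii}. In Section~\ref{sect:free} we describe the free
extensive restriction category $\X^\sharp$ on any restriction category \X
with restriction coproducts. The cases of a bare restriction category and of
a bare category follow from this one.

Our main theorem, Theorem~\ref{thm:main}, says that
$\Total(K_r(\C^\sharp))$ is the extensive completion of \C, for every
category \C with coproducts of size less than a given regular cardinal. For
finite coproducts the objects and maps can be read off from a Stone space
attached to each object of \C. For a distributive category \D we prove that
$\D^\sharp$ is $\D_{+1}$. Thus the theorem of Cockett and Lack is a special
case, and their completion turns out to be universal among all
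coproduct-preserving functors into extensive categories.

In general $N$ is neither full nor faithful. Embedding theorems for
distributive categories were proved in \cite{cockett,extcomp}, and extensive
categories with a terminal object were characterized among effectuses in
\cite{effectus}. In Section~\ref{sect:embed} we characterize, by two
elementary conditions, the full subcategories of extensive categories which
are closed under coproducts. We also show that for faithful functors no
finite list of first-order conditions will do.

Several ingredients are borrowed. The frames and the local notion of equality
in Section~\ref{sect:free} are many-sorted, partial forms of the behaviour
locale of \cite{GRW} and the trace equivalence of \cite{garner}. Equality
with values in a frame goes back to the $\Omega$-sets of \cite{FS}, and for
adjoining joins to a restriction category see \cite{manes}. The identities of
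Lemma~\ref{lemma:switch} are familiar from hyperaffine theories
\cite{collapsed,garnerccv}.

\subsubsection*{Notation}
We fix an infinite regular cardinal $\kappa$, and ``coproduct'' always means
coproduct of fewer than $\kappa$ objects; the finite case is $\kappa=\omega$.
Every category is taken to be small relative to some universe, so the case of
all small coproducts is included. Injections are written $i_k$, or $i$ and
$j$ in the binary case. The map out of a coproduct with components $f_k$ is
$\<f_k\>$, and $\nabla$ is a codiagonal.

A map $f$ is {\em total} if $\rst f=1$. The maps of the form $\rst f$ on an
object are its {\em restriction idempotents}; they form a meet-semilattice
under composition. We say that $f$ and $g$ {\em agree on} $e$ if $fe=ge$. We
use without comment that $\rst{gf}=\rst{\rst gf}$, and that
$e\mapsto\rst{ef}$ preserves binary meets. An ordinary category is regarded
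as a restriction category with every map total.


\section{Decisions and partitions}
\label{sect:decisions}

A partial function $f:A\to\sum_kB_k$ divides its domain into the inverse
images of the $B_k$, and a partial function on that domain can then be
defined one piece at a time. In this section we check that the same is true
in any extensive restriction category. For finite coproducts the results are
essentially in \cite[Sections~2 and~3]{restiii}; see also \cite{kaarsgaard}.
We include proofs since we need the infinite case too.

\subsection{Partitions}

A restriction category has {\em restriction coproducts} if it has coproducts
whose injections are total. Then [R.4] gives
$\rst{\<f_k\>}=\sum_k\rst{f_k}=\rst{\sum_kf_k}$, and so $\nabla$ is total. A
{\em restriction zero} is a zero object for which each zero endomorphism is a
restriction idempotent. Given both, let $i_k^*:\sum_lB_l\to B_k$ be the
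identity on $B_k$ and zero on the other summands. It is natural in the $B_l$,
and $i_ki_k^*=\rst{i_k^*}$.

A {\em decision} for $f:A\to\sum_kB_k$ is a map $h:A\to\sum_kA$ satisfying
\begin{enumerate}[{[\bf D.1]}]
\item $\nabla h=\rst f$;
\item $(\sum_kf)h=(\sum_ki_k)f$.
\end{enumerate}
A restriction category is {\em extensive} if it has restriction coproducts, a
restriction zero, and a decision for every map into a coproduct. Let \Y be
such a category.

\begin{lemma}\label{lemma:decision}
Let $h$ be a decision for $f:A\to\sum_kB_k$, and put $e=\rst f$ and
$e_k=\rst{i_k^*f}$. Then
$$\rst h=e,\qquad i_k^*h=e_k,\qquad he_k=i_ke_k,\qquad \<e_k\>h=e.$$
\end{lemma}

\proof
The first equation holds since $\nabla$ is total. Put $d_k=i_k^*h$. By [R.4],
$i_kd_k=\rst{i_k^*}h=h\rst{d_k}$, and composing with $\nabla$ gives
$d_k=e\rst{d_k}$. Thus $d_k$ is a restriction idempotent below $e$, and
$hd_k=i_kd_k$. Composing [D.2] with $i_k^*$ gives $fd_k=i_ki_k^*f$, and on
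taking restrictions we get $d_k=e_k$. Composing [D.2] with $\sum_ki_k^*$
gives $(\sum_ki_k^*f)h=f$, so that
$\<e_k\>h=\nabla\,\rst{\sum_ki_k^*f}\,h=\nabla h\rst f=e$.
\endproof

We call a family $(e_k)$ arising in this way a {\em partition} of $e$.

\begin{proposition}\label{prop:partition}
Let $(e_k)$ be a partition of $e:A\to A$.
\begin{enumerate}[(i)]
\item Given maps $g_k:A\to B$, there is a unique $g$ with $ge=g$ which agrees
with $g_k$ on $e_k$ for each $k$. The least upper bound of the $e_k$ is $e$,
and if $e_k\le\rst{g_k}$ for all $k$ then $\rst g=e$.
\item For any $r:A'\to A$, the $\rst{e_kr}$ form a partition of $\rst{er}$.
In particular $(e_kd)$ is a partition of $ed$ for each restriction idempotent
$d$.
\item If $(d_{kl})_l$ is a partition of $d_k$ for each $k$, then
$(e_kd_{kl})_{k,l}$ is a partition. If every $d_k$ is $d$, it is a partition
of $ed$.
\end{enumerate}
\end{proposition}

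\proof
Let $f$ and $h$ be as in the lemma.

($i$) For existence take $g=\<g_k\>h$. For uniqueness, any $g$ satisfies
$ge=g\<e_k\>h=\<ge_k\>h$. Clearly $e_k\le e$; and if $e_k\le d$ for all $k$,
then $d$ agrees with $1$ on each $e_k$, so that $de=e$. For the last claim,
$\rst g\le e$ and $\rst ge_k=\rst{g_k}e_k=e_k$.

($ii$) Use the map $fr$.

($iii$) Choose decisions $h_k$ with $i_l^*h_k=d_{kl}$. The map
$(\sum_kh_k)h:A\to\sum_{k,l}A$ has components
$i_l^*h_ki_k^*h=d_{kl}e_k$, so these form a partition. If every $d_k$ is $d$,
their least upper bound is $ed$, by ($i$) and ($ii$).
\endproof

It follows from ($i$) and Lemma~\ref{lemma:decision} that decisions in \Y are
unique.

\subsection{Extensive categories}

A category \E with coproducts is {\em extensive} if it has pullbacks along
injections, and if commutative squares
$$fm_k=i_kf_k,\qquad m_k:A_k\to A,\quad f:A\to\textstyle\sum_kB_k,$$
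are all pullbacks exactly when the $m_k$ form a coproduct. Injections are
then monic and disjoint, and $0$ is strict \cite{CLW}. A coproduct-preserving
functor between extensive categories preserves pullbacks along injections,
and a sum of maps in \E is invertible only if each summand is so.

Write $\Par(\E)$ for the restriction category of partial maps in \E whose
domains are summands. Write $K_r(\Y)$ for the result of splitting the
restriction idempotents of \Y. Its objects are pairs $(A,e)$, and its maps
$(A,e)\to(B,d)$ are the $f:A\to B$ with $dfe=f$.

\begin{proposition}\label{prop:total}
If \E is an extensive category, then $\Par(\E)$ is a split extensive
restriction category whose total maps are those of \E. If \Y is an extensive
restriction category, then $\Total(K_r(\Y))$ is an extensive category.
\end{proposition}

\proof
The summands of $\sum_kA_k$ in \E are the sums of summands of the $A_k$, so
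coproducts in \E are restriction coproducts in $\Par(\E)$. Since $0$ is
strict, it is a restriction zero. A partial map $A\to\sum_kB_k$ decomposes
its domain as $\sum_kA_k$, and the sum of the inclusions $A_k\to A$ is a
decision.

For the second part, $K_r(\Y)$ has coproducts $(\sum_kA_k,\sum_ke_k)$ and
inherits the zero and the decisions of \Y, so we may suppose that \Y is
split. Let $f:A\to\sum_kB_k$ be total, and let $m_k:A_k\to A$ split
$e_k=\rst{i_k^*f}$. For a total $t$, the map $ft$ factorizes through $i_k$ if
and only if $\rst{e_kt}=1$, which says that $t$ factorizes through $m_k$.
Thus $m_k$ is the pullback of $i_k$. The $m_k$ form a coproduct in
$\Total(\Y)$ by Proposition~\ref{prop:partition}($i$). Conversely, if
$f=\sum_kf_k$ with each $f_k$ total, then $e_k=\rst{f_ki_k^*}=i_ki_k^*$,
which is split by $i_k$.
\endproof


\section{Free extensive restriction categories}
\label{sect:free}

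Throughout this section \X is a restriction category with restriction
coproducts. In an extensive restriction category one can apply
$f:A\to B+C$, note which summand the result lies in, and then apply some
other map to the original input. There may be no map in \X which does this,
so we shall have to adjoin definitions by cases. We first describe the
individual cases, and then say when two of them agree.

\subsection{Partial arrows}

Let $\X_+$ have the objects of \X, and hom-sets
$$\X_+(A,B)=\mathop{\mathrm{colim}}_{Z\in\X}\X(A,B+Z).$$
Thus an arrow is a class $[f]$ of maps $f:A\to B+Z$, under the equivalence
relation generated by $[f]=[(1+t)f]$ for $t:Z\to Z'$. We think of $Z$ as
being discarded. Composition is given by $[g][f]=[(g+1)f]$. This is an
instance of a standard way of making the unit of a monoidal category
terminal; compare \cite{HT}. If \X has a terminal object, then $\X_+$ is the
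Kleisli category $\X_{+1}$.

Taking $Z=0$ gives a functor $\X\to\X_+$, which we leave nameless. The
initial object of \X is a zero object of $\X_+$. For each coproduct
$B=\sum_kB_k$ in \X, the isomorphism $B\cong B_k+\sum_{l\ne k}B_l$ represents
an arrow $\pi_k:B\to B_k$, with $\pi_ki_k=1$ and $\pi_ki_l=0$ for $l\ne k$.
Every arrow of $\X_+$ has the form $[f]=\pi_1f$. By a {\em guard} on $B$ we
mean either a restriction idempotent of \X on $B$, or an arrow $i_k\pi_k$ for
some decomposition of $B$ as a coproduct.

If \Y is an extensive restriction category and $F:\X\to\Y$ a
coproduct-preserving restriction functor, we extend $F$ to $\X_+$ by
$$F[f]=i^*\,Ff.$$
This is well defined and functorial by naturality of $i^*$. It sends $\pi_k$
to $i_k^*$, and so sends guards to restriction idempotents.

\subsection{Domains and agreement}

For each object $A$, let $\Om(A)$ be the frame with a generator $|p|$ for
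each arrow $p$ of $\X_+$ with domain $A$, subject to the following relations,
in which $p:A\to B$ and $q:B\to C$ are arbitrary:
\begin{enumerate}[{[\bf O.1]}]
\item $|1_A|=\top$;
\item $|qp|\le|p|$;
\item $|fp|=|\rst fp|$ for $f:B\to C$ in \X;
\item $|qep|=|qp|\wedge|ep|$ for each guard $e$ on $B$;
\item $|p|=\bigvee_k|\pi_kp|$ for each coproduct $B=\sum_kB_k$.
\end{enumerate}
Zero arrows have $|0|=\bot$, by [O.2] and the empty case of [O.5]. By [O.3],
$|i_k\pi_kp|=|\pi_kp|$, and so for $k\ne l$ we get from [O.4] that
$|\pi_kp|\wedge|\pi_lp|=|\pi_ki_l\pi_lp|=\bot$.

For $r:A'\to A$ in $\X_+$, the elements $|pr|$ satisfy these relations in the
frame of elements of $\Om(A')$ below $|r|$. So there is a unique map
$r^{-1}:\Om(A)\to\Om(A')$ which preserves joins and binary meets and has
$r^{-1}|p|=|pr|$. On checking generators we find that $1^{-1}$ is the
identity, that $(rs)^{-1}=s^{-1}r^{-1}$, and that $e^{-1}u=|e|\wedge u$ for
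each guard $e$.

A {\em zigzag} from $p$ to $q$ is a sequence $p=p_0,\dots,p_n=q$ of parallel
arrows, with $n\ge0$, in which any two consecutive terms have the form $sr$
and $ser$, in either order, with $e$ a guard. Let $\eq pq$ be the join, over
all these zigzags, of $|p_0|\wedge\dots\wedge|p_n|$.

\begin{lemma}\label{lemma:eq}
The element $\eq pq$ is symmetric in $p$ and $q$, and lies below $|p|$.
Furthermore:
\begin{enumerate}[(i)]
\item $\eq pp=|p|$ and $\eq pq\wedge\eq qr\le\eq pr$;
\item $|ep|\le\eq{ep}p$ for each guard $e$;
\item $\eq p{p'}\wedge p^{-1}u\le p'^{-1}u$;
\item $\eq p{p'}\wedge p^{-1}\eq q{q'}\le\eq{qp}{q'p'}$.
\end{enumerate}
\end{lemma}

\proof
Only ($iii$) and ($iv$) need an argument. We have
$$(ser)^{-1}u=r^{-1}(|e|\wedge s^{-1}u)=|er|\wedge(sr)^{-1}u,$$
and $|ser|\le|er|$. So if $(p_m)$ is a zigzag from $p$ to $p'$, and
$z=\bigwedge_m|p_m|$, then $z\wedge p_m^{-1}u$ does not depend on $m$. This
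gives ($iii$).

Taking $u=|q'|$, we see that $z\wedge|q'p|\le|q'p_m|$ for all $m$. Since
$(q'p_m)$ is a zigzag, it follows that
$\eq p{p'}\wedge|q'p|\le\eq{q'p}{q'p'}$. Precomposition with $p$ also
preserves zigzags, so $p^{-1}\eq q{q'}\le\eq{qp}{q'p}\le|q'p|$. Now ($iv$)
follows from ($i$).
\endproof

\subsection{Conditionals}

The {\em branchings} on $A$ form the least class of families in $\Om(A)$,
closed under bijective reindexing, such that:
\begin{itemize}
\item $(|\pi_kp|)_k$ is a branching for each $p:A\to\sum_kB_k$ in $\X_+$;
\item if $(u_m)_m$ is a branching, and $(v_{mn})_n$ is one for each $m$, then
so is the {\em refinement} $(u_m\wedge v_{mn})_{m,n}$.
\end{itemize}
Call a finite meet of generators {\em basic}. By induction, a branching has
fewer than $\kappa$ members, these are basic and pairwise disjoint, and each
$r^{-1}$ sends branchings to branchings. The empty family is a branching, and
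so is any single basic element.

A {\em conditional} from $A$ to $B$ is a family $\sigma=(u_m,p_m)_m$, where
$(u_m)$ is a branching on $A$, each $p_m:A\to B$ is in $\X_+$, and
$u_m\le|p_m|$. Its {\em extent} is $\bigvee_mu_m$. Two conditionals
$(u_m,p_m)$ and $(v_n,q_n)$ are {\em equivalent} if they have the same extent
and
$$u_m\wedge v_n\le\eq{p_m}{q_n}\qquad\text{for all $m$ and $n$.}$$
This is an equivalence relation, by disjointness and
Lemma~\ref{lemma:eq}($i$). The category $\X^\sharp$ has the objects of \X,
and equivalence classes of conditionals as maps. Composition and restriction
are given by
$$(v_n,q_n)\,(u_m,p_m)=(u_m\wedge p_m^{-1}v_n,\;q_np_m)_{m,n},\qquad
\rst{(u_m,p_m)}=(u_m,1).$$
For $p$ in $\X_+$, let $Hp$ be the one-term conditional $(|p|,p)$.

\begin{proposition}
$\X^\sharp$ is a restriction category, $H:\X_+\to\X^\sharp$ is a functor, and
$H:\X\to\X^\sharp$ is a restriction functor.
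\end{proposition}

\proof
The composite of conditionals is a conditional, and composition is
associative up to reindexing, with identities $(\top,1)$. Suppose that
$(u_m,p_m)$ is equivalent to $(u'_k,p'_k)$, and $(v_n,q_n)$ to $(v'_l,q'_l)$,
the last two having extent $v$. By Lemma~\ref{lemma:eq}($iii$),
$$u_m\wedge p_m^{-1}v=\bigvee_ku_m\wedge u'_k\wedge p_m^{-1}v
\le\bigvee_ku'_k\wedge {p'_k}^{-1}v,$$
so by symmetry the two composites have the same extent. By parts ($iii$) and
($iv$) of that lemma,
$$u_m\wedge p_m^{-1}v_n\wedge u'_k\wedge {p'_k}^{-1}v'_l
\le\eq{p_m}{p'_k}\wedge p_m^{-1}(v_n\wedge v'_l)\le\eq{q_np_m}{q'_lp'_k}.$$
Thus composition respects equivalence.

Since $\eq11=\top$, the class of $(u_m,1)$ is determined by its extent, and
composing such classes takes the meet of the extents. So restriction is well
defined, and [R.2] and [R.3] hold. For [R.1], $\sigma\rst\sigma$ is
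$(u_{m'}\wedge u_m,p_m)$, which is equivalent to $\sigma$ by disjointness.
Similarly, if $\tau=(v_n,q_n)$, then both $\rst\tau\sigma$ and
$\sigma\rst{\tau\sigma}$ are equivalent to $(u_m\wedge p_m^{-1}v_n,p_m)$,
giving [R.4].

Functoriality of $H$ follows from [O.1] and [O.2]. For a guard $e$ we have
$He=(|e|,1)$ by Lemma~\ref{lemma:eq}($ii$), and so $H\rst f=\rst{Hf}$ by
[O.3].
\endproof

We identify a basic element $u$ with the restriction idempotent $(u,1)$. The
following {\em separation property} is immediate from the definition of
equivalence and the distributive law in $\Om(A)$: if $\sigma$ and $\tau$
agree on each of a family of basic elements, and the join of that family lies
above both extents, then $\sigma=\tau$.

\begin{proposition}
The restriction category $\X^\sharp$ is extensive, and $H:\X\to\X^\sharp$
preserves coproducts.
\end{proposition}

\proof
Let $A=\sum_kA_k$ in \X, and let $\sigma_k=(u_{km},p_{km})_m$ be a map
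$A_k\to B$ for each $k$. The family $(\pi_k^{-1}u_{km})_{k,m}$ is a
refinement of $(|\pi_k|)_k$, so
$$\sigma=(\pi_k^{-1}u_{km},\;p_{km}\pi_k)_{k,m}$$
is a conditional. As $\pi_ki_l$ is $1$ or $0$, we have
$\sigma H(i_l)=\sigma_l$. Two maps with the same composites with the
$H(i_k)$ agree on each $H(i_k\pi_k)=|\pi_k|$. These elements have join
$\top$, so the maps are equal. Thus the total maps $H(i_k)$ form a coproduct.

Every conditional with codomain $0$ has extent $\bot$. So $0$ is a zero
object, and the zero maps are given by the empty conditional, which is its
own restriction. Notice that $H\pi_k=i_k^*$.

Finally let $\sigma=(u_m,p_m):A\to\sum_kB_k$. Put
$w_{mk}=u_m\wedge|\pi_kp_m|$, and let $h:A\to\sum_kA$ be
$(w_{mk},i_k)_{m,k}$. By [O.5] the join of the $w_{mk}$ is the extent of
$\sigma$, whence $\nabla h=\rst\sigma$. On $w_{mk}$ the map $h$ agrees with
$H(i_k)$, while $\sigma$ agrees with $Hp_m$, and so with $H(i_k\pi_kp_m)$ by
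Lemma~\ref{lemma:eq}($ii$). Hence both sides of [D.2] agree on $w_{mk}$ with
$H(i_ki_k\pi_kp_m)$, and they are equal by separation.
\endproof

\subsection{The universal property}

\begin{theorem}\label{thm:free}
Let \X be a restriction category with restriction coproducts, and \Y an
extensive restriction category. Every coproduct-preserving restriction
functor $F:\X\to\Y$ extends along $H$ to a unique restriction functor
$\hat F:\X^\sharp\to\Y$, and $\hat F$ preserves coproducts. Every natural
transformation $\alpha:F\to F'$ with total components, between two such
functors, is also natural from $\hat F$ to $\hat F'$.
\end{theorem}

\proof
We begin by interpreting $\Om(A)$ in \Y. An {\em ideal} is a down-closed set
of restriction idempotents on $FA$ which contains $e$ whenever it contains
the members of a partition of $e$. Partitions are stable under meets by
Proposition~\ref{prop:partition}($ii$), so they form a coverage, and the
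ideals form a frame $L(FA)$ in which meets are intersections
\cite[II.2.11]{stone}. By Proposition~\ref{prop:partition}($i$), each
principal down-set $\down e$ is an ideal, and so is the set of idempotents on
which two given maps agree. The assignment $e\mapsto\down e$ preserves finite
meets and sends partitions to joins.

Extend $F$ to $\X_+$ as above. We claim that $|p|\mapsto\down\rst{Fp}$
defines a frame homomorphism $\Phi:\Om(A)\to L(FA)$. Relations [O.1]--[O.3]
are clearly respected. For a guard $e$ we have
$$F(qep)=F(qp)\,\rst{F(ep)}$$
by [R.4], and this gives [O.4]. Relation [O.5] holds since the
$\rst{i_k^*Fp}$ partition $\rst{Fp}$. The displayed equation also shows that,
for any zigzag $(p_m)$, all the $Fp_m$ agree on the meet of the
$\rst{Fp_m}$. Hence
\begin{equation}\label{eq:sound}
\text{$Fp$ and $Fq$ agree on every element of $\Phi\eq pq$.}
\end{equation}
For basic $u$ we have $\Phi u=\down\hat u$ for a unique restriction
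idempotent $\hat u$, and $\widehat{p^{-1}u}=\rst{\hat u\,Fp}$, as one checks
on generators. If $(u_m)$ is a branching, then by induction and
Proposition~\ref{prop:partition}($iii$) the family $(\hat u_m)$ is a
partition of some $e$; and then $\down e=\Phi(\bigvee_mu_m)$.

For $\sigma=(u_m,p_m)$, define $\hat F\sigma$ to be the unique map $g$ with
$\rst g=e$ which agrees with $Fp_m$ on $\hat u_m$ for each $m$. An equivalent
conditional $(u'_k,p'_k)$ gives the same $e$. By \eqref{eq:sound} it gives a
map which agrees with $g$ on each $\hat u_m\hat u'_k$, and since these
partition $e$, it gives $g$. Clearly $\hat F$ preserves restrictions and
$\hat FH=F$.

For composition, let $\tau=(v_n,q_n)$ and $g'=\hat F\tau$, and put
$w_{mn}=u_m\wedge p_m^{-1}v_n$. Then
$$\hat w_{mn}=\hat u_m\,\rst{\hat v_n\,Fp_m}=\hat u_m\,\rst{\hat v_ng}.$$
By Proposition~\ref{prop:partition}, these form a partition of
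$\rst g\,\rst{g'g}=\rst{g'g}$. Also
$$g'g\hat w_{mn}=g'\hat v_ng\hat u_m=Fq_n\,\hat v_n\,Fp_m\,\hat u_m
=F(q_np_m)\hat w_{mn},$$
so that $\hat F(\tau\sigma)=g'g$.

Now let $G$ be any restriction functor extending $F$. It preserves
coproducts, since $F$ does and $H$ is coproduct-preserving and bijective on
objects. It therefore preserves zero maps and the $i_k^*$, so $GH=F$ on all
of $\X_+$, and $Gu=\hat u$ for basic $u$. The map $(u_m,i_m):A\to\sum_mA$
exhibits $(u_m)$ as a partition of $\rst\sigma$, so $(\hat u_m)$ is a
partition of $\rst{G\sigma}$. As $\sigma$ agrees with $Hp_m$ on $u_m$, it
follows that $G\sigma=\hat F\sigma$.

Finally, the component of $\alpha$ at a coproduct is the sum of its
components, so $\alpha$ is natural on $\X_+$. Since $\alpha$ is total,
$\rst{F'p\,\alpha}=\rst{Fp}$. Writing $\tilde u$ for the idempotent which
$F'$ assigns to a basic $u$, we deduce that $\rst{\tilde u\alpha}=\hat u$, and
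so that $\tilde u\alpha=\alpha\hat u$. By
Proposition~\ref{prop:partition}($ii$), the maps $(\hat F'\sigma)\alpha$ and
$\alpha(\hat F\sigma)$ have the same restriction, which is partitioned by the
$\hat u_m$. On $\hat u_m$ both agree with $F'p_m\,\alpha=\alpha\,Fp_m$, so
they are equal.
\endproof

\begin{example}
For any restriction category \X, the free restriction category with
restriction coproducts on \X is $\Fam(\X)$ \cite[Remark~2.6]{restiii}. So
$\Fam(\X)^\sharp$ is the free extensive restriction category on \X.

It has a simple form. Take as maps $(A_m)\to(B_n)$ the partial functions
$\phi$ between the index sets, equipped with maps $f_m:A_m\to B_{\phi m}$
where $\phi m$ is defined. Restrictions are formed componentwise, and a
decision sends $A_m$ by $\rst{f_m}$ into the copy determined by $\phi m$.
This is an extensive restriction category. A coproduct-preserving restriction
functor from $\Fam(\X)$ to \Y extends uniquely to it, by using zero maps
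where $\phi$ is undefined, so it is $\Fam(\X)^\sharp$. For a bare category,
one first forms the free restriction category of \cite{resti}.
\end{example}


\section{The extensive completion}
\label{sect:completion}

We now let \C be an ordinary category with coproducts, and put
$$\Cex=\Total(K_r(\C^\sharp)).$$
This is extensive by Proposition~\ref{prop:total}, and $H$ induces a
coproduct-preserving functor $N:\C\to\Cex$ with $NA=(A,1)$.

\subsection{The general case}

\begin{lemma}\label{lemma:complement}
Every object of $\Cex$ is a summand of some $NA$, and
$K_r(\C^\sharp)\cong\Par(\Cex)$.
\end{lemma}

\proof
Every branching is a subfamily of one whose join is $\top$. Indeed if
$p=[f]$ with $f:A\to\sum_kB_k+Z$, then $|f|=\top$ since $f$ is total, and the
branching of $f$ over the $B_k$ and $Z$ extends that of $p$. The property
passes to refinements.

Given a restriction idempotent $d=(u_m,1)$, extend $(u_m)$ in this way, and
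attach $i:A\to A+A$ to the old members and $j$ to the new ones. The result is
a total map $h$ with $\rst{i^*h}=d$, so $d$ belongs to a partition $(d,d')$
of $1$. If $d\le e$, then $(d,d'e)$ is a partition of $e$, and so
$(A,d)\to(A,e)$ is a coproduct injection in $\Cex$. Conversely, each
injection $i$ of $\Cex$ splits the restriction idempotent $ii^*$. Now apply
\cite[Theorem~3.4]{resti}, by which a split restriction category is the
category of partial maps in its total category, with domains the monics which
split restriction idempotents.
\endproof

\begin{theorem}\label{thm:main}
For every category \C with coproducts, $N:\C\to\Total(K_r(\C^\sharp))$ is the
extensive completion of \C.
\end{theorem}

\proof
Let \E be extensive, and let $F:\C\to\E$ preserve coproducts. By
Proposition~\ref{prop:total} and Theorem~\ref{thm:free}, $F$ extends to a
restriction functor $\C^\sharp\to\Par(\E)$, and then, by choosing splittings,
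to $K_r(\C^\sharp)$. The extension preserves coproducts, since those of
$K_r(\C^\sharp)$ are obtained by splitting sums of idempotents. On total maps
it gives a coproduct-preserving $F':\Cex\to\E$ with $F'N\cong F$.

Now let $G,G':\Cex\to\E$ preserve coproducts, and let $\alpha:GN\to G'N$ be
natural. Since $G$ and $G'$ preserve pullbacks along injections, by
Lemma~\ref{lemma:complement} they extend to coproduct-preserving restriction
functors $K_r(\C^\sharp)\to\Par(\E)$. By Theorem~\ref{thm:free}, $\alpha$ is
natural on $\C^\sharp$. If $m:(A,e)\to NA$ and $r:NA\to(A,e)$ split $e$, put
$\alpha_{(A,e)}=G'r\,\alpha_A\,Gm$. These components are natural. They are
total, since $G'e\,\alpha_A\,Gm=\alpha_A\,Gm$. So they define a
transformation $G\to G'$ extending $\alpha$. It is the only one, because
$G'm$ is a coproduct injection and therefore monic.
\endproof

\subsection{Finite coproducts}

In this subsection $\kappa=\omega$, and we can do without the presentation of
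$\Om(A)$. Adapting a notion of \cite{garner}, we define a {\em behaviour} of
$A$ to be a rule $\beta$ which assigns an index $\beta(f)\in K$ to each
$f:A\to\sum_{k\in K}B_k$, and is natural in the sense that
$$\beta(\<i_{\phi k}g_k\>f)=\phi(\beta(f))$$
for all $\phi:K\to L$ and $g_k:B_k\to C_{\phi k}$. The behaviours form a space
$\Spec A$, with subbasic open sets $\{\beta:\beta(f)=k\}$. Say that $[f]$ is
{\em defined at} $\beta$ if $\beta$ sends $f:A\to B+Z$ to the first summand;
by naturality this depends only on $[f]$.

\begin{proposition}\label{prop:stone}
$\Spec A$ is a Stone space, $\Om(A)$ is its frame of open sets, and $|p|$ is
the set on which $p$ is defined. The objects of $\Cex$ are the pairs $(A,U)$
with $U\subseteq\Spec A$ clopen.

A map $A\to B$ in $\C^\sharp$ is given by finitely many disjoint clopen sets
$U_m$, with arrows $p_m:A\to B$ defined on $U_m$. Two such families
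$(U_m,p_m)$ and $(V_n,q_n)$ give the same map just when the unions are equal
and, for each $\beta\in U_m\cap V_n$, there is a zigzag from $p_m$ to $q_n$
all of whose terms are defined at $\beta$.
\end{proposition}

\proof
The relations [O.1]--[O.5] are now finitary, so $\Om(A)$ is the ideal
completion of the distributive lattice which they present. The generator
$|[f]|=|\pi_1f|$ has complement $|\pi_2f|$, so this lattice is Boolean. By
Stone duality it suffices, for the first sentence, to identify the points of
$\Om(A)$ with behaviours.

A point lies in $|\pi_kf|$ for exactly one $k$, and we call this $\beta(f)$.
If $g=\<i_{\phi k}g_k\>$, then by [O.3] and [O.4]
$$|\pi_kf|=|g_k\pi_kf|=|\pi_{\phi k}\,g\,i_k\pi_kf|\le|\pi_{\phi k}gf|,$$
so $\beta$ is natural.

Conversely, given $\beta$, declare $|p|$ true if $p$ is defined at $\beta$.
Then [O.1], [O.3], and [O.5] follow directly from naturality. Every guard has
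the form $e=i_1\pi_1$ for some $B=B_1+B_2$. Let $p=[f]$ with
$f:A\to B_1+B_2+Z$, and let $q=[\<g_1,g_2\>]$ with $g_s:B_s\to C+W$. Consider
$$t=(g_1+g_2+1)f:A\to C+W+C+W+Z.$$
By naturality, the arrows $p$, $ep$, $qp$, and $qep$ are defined at $\beta$
just when $\beta(t)$ lies in $\{1,2,3,4\}$, $\{1,2\}$, $\{1,3\}$, and $\{1\}$
respectively. This gives [O.2] and [O.4]. The two constructions are mutually
inverse.

Finally, finitely many disjoint clopen sets are Boolean combinations of
finitely many generators $|\pi_1f|$. Take the common refinement of the
branchings $(|\pi_1f|,|\pi_2f|)$, and discard unwanted members by refining
with the empty branching. This gives a branching which subdivides the given
sets, and the remaining claims are then the definitions of $\C^\sharp$ and
$\Cex$.
\endproof

\begin{example}\label{ex:rings}
If \C has a terminal object, then $\beta(f)=\beta((\sum_k!)f)$, and a
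behaviour is just a family of functions $\C(A,\sum_K1)\to K$ natural in $K$.
The opposite of the category of rings is not distributive, and there a
behaviour of $R$ selects one member from each finite family of orthogonal
idempotents with sum $1$, compatibly with merging members. For commutative
$R$ we get the Stone space of its idempotents.

A behaviour of $M_3(\mathbb R)$ would select a set of lines in $\mathbb R^3$
containing exactly one line from each orthogonal triple. There is no such
set, by the Kochen--Specker theorem \cite{KS}, and so $N$ sends this ring to
an initial object. The same obstruction was applied to noncommutative spectra
by Reyes \cite{reyes}.
\end{example}

\subsection{Categories with decisions}

We return to arbitrary $\kappa$, and show that the conditionals are sometimes
unnecessary. The axioms [D.1] and [D.2] make sense in \C, the first becoming
$\nabla h=1$. We say that \C {\em has unique decisions} if every
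$f:A\to\sum_kB_k$ has exactly one decision, which we call $d(f)$.

It is convenient to write $f(x_k)_k$ for $\<x_k\>f$, or $f(x,y)$ in the
binary case. Then $h$ is a decision for $f$ just when
$$h(x)_k=x\qquad\text{and}\qquad h\bigl(f(x_{kl})_l\bigr)_k=f(x_{kk})_k$$
for all $x:A\to Y$ and $x_{kl}:B_l\to Y$. We call $h:A\to\sum_kA$ a
{\em switch} if $\nabla h=1$.

\begin{lemma}\label{lemma:switch}
Suppose that \C has unique decisions. Then:
\begin{enumerate}[(i)]
\item $d(\<i_{\phi k}g_k\>f)=\<i_{\phi k}\>d(f)$ for $\phi:K\to L$ and
$g_k:B_k\to C_{\phi k}$;
\item $d(h)=h$ for every switch $h$;
\item $d(fr)=d(d(f)r)$ and $(\sum_kr)d(fr)=d(f)r$ for $r:A'\to A$;
\item binary switches commute: $h(h'(w,x),h'(y,z))=h'(h(w,y),h(x,z))$.
\end{enumerate}
\end{lemma}

\proof
($i$) Put $x_{kl}=y_{\phi k,\phi l}\,g_l$ in the equation defining $d(f)$.
This shows that $\<i_{\phi k}\>d(f)$ is a decision for $\<i_{\phi k}g_k\>f$.

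($ii$) We have $d(h)(x_k)_k=d(h)\bigl(h(x_k)_l\bigr)_k=h(x_k)_k$.

($iii$) Let $h=d(f)$ and $m=d(hr)$. Then
$m(y_kr)_k=m\bigl(h(y_k)_l\,r\bigr)_k=h(y_k)_k\,r$, which is to say that
$(\sum_kr)m=hr$. Putting $y_k=f(x_{kl})_l$ shows that $m$ is a decision for
$fr$.

($iv$) Let $c(w,x,y,z)$ be the left-hand side. Regard $c$ as a map into a
binary coproduct, grouping the first summand with the third and the second
with the fourth. Since $c(x,y,x,y)=h'(x,y)$, its decision is $h'$, by ($i$)
and ($ii$). Thus
$$h'(h(w,y),h(x,z))=h'\bigl(c(w,w,y,y),c(x,x,z,z)\bigr)=c(w,x,y,z).$$
\endproof

By ($i$), the binary decision of $f:A\to B+Z$ depends only on $[f]$. If $W$
is an object admitting a map $t:Z\to W$, put
$$f^W=(1+t+1)(f+1)d(f):A\to B+W+A.$$

\begin{lemma}\label{lemma:normal}
The map $f^W$ does not depend on $t$, and $[f^W]=[f]$. If $[f]=[f']$, then
$f^W=f'^W$ for some $W$, and hence also for every object to which that $W$
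maps.
\end{lemma}

\proof
Let $h=d(f)$, and let $b$, $w$, and $a$ be the three injections, so that
$f^W=h(f(b,wt),a)$. By Lemma~\ref{lemma:switch}($ii$),
$$h(h(x,y),a)=h(h(x,y),h(a,a))=h(x,a).$$
Since $f(b,wt)=h(f(b,wt'),f(b,wt))$ for any $t'$, it follows that
$f^W=h(f(b,wt'),a)$. Next,
$$[f^W]=[(f+1)h]=[(f+f)h]=[(i+j)f]=[f].$$
If $f'=(1+s)f$, and $W$ admits a map from the codomain of $s$, then
$f'^W=f^W$ by the first part. In general $f$ and $f'$ are joined by finitely
many such steps, and we take $W$ to be the sum of all the discarded objects
which occur.
\endproof

\begin{theorem}\label{thm:decisions}
If \C has unique decisions, then $\rst{[f]}=[d(f)]$ makes $\C_+$ an extensive
restriction category, and $H:\C_+\to\C^\sharp$ is an isomorphism of
restriction categories. In particular, if \C also has a terminal object, its
extensive completion is $\Total(K_r(\C_{+1}))$.
\end{theorem}

\proof
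Axiom [R.1] is the equation $[(f+1)d(f)]=[f]$ just proved. For binary
switches we have $[h'][h]=[h(h'(i,j),j)]$, which is symmetric in $h$ and $h'$
by Lemma~\ref{lemma:switch}($iv$). This gives [R.2]. It also shows that
$[h'][h]$ is the class of a switch, and so is its own restriction.

Let $p=[f]$ and $q=[g]$, where $f:A\to B+Z$ and $g:B\to C+W$, and let
$h=d(g)$. By parts ($i$) and ($iii$) of Lemma~\ref{lemma:switch}, the
decision of $g+1:B+Z\to C+(W+Z)$ is $(i+i)h$ on $B$, and sends $Z$ to the
second copy of $B+Z$. As $d(h)=h$, the same is true of
$h+1:B+Z\to B+(B+Z)$. So $d((g+1)f)=d((h+1)f)$ by ($iii$); that is,
$\rst{qp}=\rst{\rst qp}$. Taking $p$ to be the class of a switch gives [R.3].
For [R.4], put $m=d((g+1)f)$. Using ($iii$) and the description of $d(g+1)$,
we have
$$p\,\rst{qp}=[(f+1)m]=[(f+f)m]=[d(g+1)f]=[(h+1)f]=\rst qp.$$
Maps of \C are total by ($i$). The zero endomorphism is $[j]$, and $d(j)=j$,
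so $0$ is a restriction zero.

Let $A=\sum_kA_k$. Arrows $[f_k]:A_k\to B$ have representatives with a common
discarded object, and so are the components of an arrow $A\to B$. Suppose
that $[fi_k]=[f'i_k]$ for all $k$. By Lemma~\ref{lemma:normal}, on taking a
sum we find one $W$, admitting maps from the discarded objects of $f$ and
$f'$, with $(fi_k)^W=(f'i_k)^W$ for all $k$. But
$f^Wi_k=(1+1+i_k)(fi_k)^W$ by Lemma~\ref{lemma:switch}($iii$), so
$f^W=f'^W$ and $[f]=[f']$. Thus coproducts in \C are restriction coproducts
in $\C_+$.

Given $p=[f]$ with $f:A\to\sum_kB_k+Z$, let $h:A\to\sum_kA+A$ be the decision
of $f$ over the $B_k$ and $Z$. Then $\nabla[h]=\rst p$ by
Lemma~\ref{lemma:switch}($i$). The arrow $(\sum_kp)[h]$ is represented by
$(\sum_kf+f)h$, where we discard the last summand and all copies of $Z$. By
[D.2] for $f$, this map also represents $(\sum_ki_k)p$. So $\C_+$ is
extensive.

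Now $Hd(f)$ is a decision for $Hf$, so by Lemma~\ref{lemma:decision}
$$H\rst{[f]}=i^*Hd(f)=\rst{i^*Hf}=\rst{H[f]},$$
and $H:\C_+\to\C^\sharp$ is a restriction functor. By Theorem~\ref{thm:free},
the functor $\C\to\C_+$ extends to $G:\C^\sharp\to\C_+$, and $HG=1$ by
uniqueness. Since $GH$ fixes the maps of \C and the arrows $\pi_k=i_k^*$,
also $GH=1$.
\endproof

Call \D {\em distributive} if it has finite products and coproducts, and each
$A\times-$ preserves coproducts. The case $\kappa=\omega$ of the next result
contains \cite[Theorem~5.13]{restiii}.

\begin{corollary}
If \D is distributive, then $\Dex\cong\Total(K_r(\D_{+1}))$. It has finite
products, and $N$ preserves them. If \E is extensive and $F:\D\to\E$
preserves coproducts and finite products, where \E has the latter, then so
does the extension $F':\Dex\to\E$.
\end{corollary}

\proof
Let $B=\sum_kB_k$. For any $A$, let $\theta_A:A\times B\to\sum_kA$ be the
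distributivity isomorphism followed by the sum of the first projections.
Given $f:A\to B$, put $h=\theta_A(1\times f)\Delta$. Then $\nabla h=1$, and
$(\sum_kf)h=\theta_B\Delta f=(\sum_ki_k)f$, since $\theta_B\Delta i_k=i_ki_k$.
Any decision is a map into $\sum_kA\cong A\times\sum_k1$, whose components
must be $1$ and $(\sum_k!)f$ by [D.1] and [D.2]. So \D has unique decisions,
and Theorem~\ref{thm:decisions} applies.

The resulting restriction structure on $\D_{+1}$ is the one used in
\cite{restiii}. It is shown there, in Example~5.4 and at the start of
Section~5.4, that $\Total(K_r(\D_{+1}))$ has finite products and that $N$
preserves them.

Clearly $F'$ preserves the terminal object $N1$. Let $X$ and $Y$ be summands
of $NA$ and $NB$. In an extensive category, finite products distribute over
finite coproducts \cite{CLW}. So the comparison
$F'(X\times Y)\to F'X\times F'Y$ is a summand of the comparison for $NA$ and
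$NB$, and is invertible because the latter is.
\endproof


\section{Embeddings in extensive categories}
\label{sect:embed}

Example~\ref{ex:rings} shows that a great deal can be lost in passing from \C
to $\Cex$. We now ask when nothing is lost. The answer takes a different form
for fully faithful functors and for faithful ones.

\subsection{Full embeddings}

The cokernel pair of an injection $B\to B+Z$ consists of the two evident maps
$B+Z\to B+Z+Z$. So the injection is a regular monomorphism just when it is
their equalizer.

\begin{theorem}\label{thm:full}
For a category \C with coproducts, the following are equivalent:
\begin{enumerate}[(i)]
\item $N:\C\to\Cex$ is fully faithful;
\item there is a fully faithful coproduct-preserving functor from \C to an
extensive category;
\item \C has unique decisions, and its coproduct injections are regular
monomorphisms.
\end{enumerate}
\end{theorem}

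\proof
Clearly ($i$) implies ($ii$). An extensive category \E has unique decisions,
since $\Par(\E)$ does and a decision for a total map is total. If a map into
$B+Z$ in \E equalizes the two maps to $B+Z+Z$, then its part over $Z$ is
initial by disjointness, so it factorizes through $B$, and does so uniquely.
Both properties are reflected by a fully faithful coproduct-preserving
functor, and so ($ii$) implies ($iii$).

Assume ($iii$). By Theorem~\ref{thm:decisions} we must show that
$\C\to\Total(\C_+)$ is fully faithful. For $f:A\to B$ in \C, the map $f^W$ is
$f$ followed by the injection $B\to B+W+A$. This injection is monic, so
Lemma~\ref{lemma:normal} gives faithfulness.

Suppose that $f:A\to B+Z$ represents a total arrow, so that $[d(f)]=[i]$.
Equivalent maps have the same decision, and switches are their own decisions,
so $d(f)=i$. Then [D.2] says that $if=(i+j)f$, as maps into $(B+Z)+(B+Z)$.
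Merging the two copies of $B$, we see that $f$ equalizes the cokernel pair of
$B\to B+Z$. Thus $f$ factorizes through $B$, and $[f]$ comes from \C.
\endproof

Neither half of ($iii$) implies the other. A non-trivial complete lattice has
unique decisions, but its injections are not all regular. In the bare
category of sets and partial functions the injections are split, but the
zero map $1\to1+1$ has two decisions.

\begin{remark}
When $\kappa=\omega$ it is enough to have unique decisions for maps into
binary coproducts, so that ($iii$) is a single first-order sentence. Indeed,
a map $f:A\to0=0+0$ has both injections as decisions. They are then equal, so
parallel maps out of $A$ coincide, and $f$ is its own unique nullary
decision.

For $f:A\to B_1+\dots+B_n$ with $n\ge3$, let $h_1$ be the decision for
$B_1+(B_2+\dots+B_n)$, and by induction let $h'$ be that for
$(B_1+B_2)+B_3+\dots+B_n$. Substitution shows that
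$h_1(x_1,h'(x_2,\dots,x_n))$ is a decision for $f$. If $h$ is any decision
for $f$, the calculations in Lemma~\ref{lemma:switch}($i$) and ($ii$) show
that $h(x,y,\dots,y)=h_1(x,y)$, that
$h(x_2,x_2,x_3,\dots,x_n)=h'(x_2,\dots,x_n)$, and that $h_1$ is the decision
of $h$ for the first grouping. Hence
$h(x_1,\dots,x_n)=h_1(x_1,h'(x_2,\dots,x_n))$.
\end{remark}

\subsection{Faithful functors}

Say that \C is {\em separated} if it has a faithful coproduct-preserving
functor into an extensive category. By Theorem~\ref{thm:main} this holds just
when $N$ is faithful, and so the definition of $\C^\sharp$ gives:

\begin{corollary}
\C is separated if and only if, for parallel maps $f$ and $g$ of \C,
$\eq fg=\top$ implies $f=g$.
\end{corollary}

One might hope to replace this by a few elementary conditions, as in
Theorem~\ref{thm:full}. That cannot be done.

\begin{theorem}
Let $\kappa=\omega$. There is no first-order sentence in the language of
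categories which holds in a category with finite coproducts exactly when that
category is separated.
\end{theorem}

\proof
Let $\Gamma$ be a hypergraph whose edges are three-element sets of vertices.
A {\em solution} is a set of vertices meeting each edge exactly once, and a
{\em cycle} is a cycle in the incidence graph.

For a set $b$, let $T(b)$ consist of the pairs $(e,\lambda)$, with $e$ an edge
and $\lambda:e\to b$, subject to the following identifications. Two pairs are
identified if their functions are constant with the same value. They are also
identified if the edges share a vertex $v$, the functions agree at $v$, and
both take one and the same value on all their other vertices. This is an
equivalence relation, and $T$ is a functor. Each solution $s$ gives a natural
map $s:T(b)\to b$, by evaluating $\lambda$ at the vertex in $s\cap e$.

Let $\C(\Gamma)$ have as objects the pairs $(a,b)$ of sets. A map
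$(a,b)\to(a',b')$ consists of functions $f:a\to a'+T(b')$ and $g:b\to b'$, and
the composite with $(f',g')$ is $(\<f',jT(g')\>f,\,g'g)$. Finite coproducts
are formed componentwise. Let $\C_0(\Gamma)$ be the full subcategory of pairs
of finite sets.

{\em If $\Gamma$ has no solution, then $\C_0(\Gamma)$ is not separated.} Let
$X=(1,\emptyset)$. Each edge $e$ gives a map
$t_e:X\to(\emptyset,e)=\sum_{v\in e}(\emptyset,1)$, namely $(e,1_e)$. If $v$
lies in both $e$ and $e'$, then $t_e$ and $t_{e'}$ become equal on composing
with the characteristic functions of $v$. So for any behaviour $\beta$ of $X$
we have $\beta(t_e)=v$ if and only if $\beta(t_{e'})=v$, and the $\beta(t_e)$
form a solution. Thus $\Spec X$ is empty, and by
Proposition~\ref{prop:stone} the functor $N$ identifies the two distinct
injections $X\to X+X$.

{\em If $\Gamma$ has no cycles, then $\C(\Gamma)$ is separated.} A choice of
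membership for one vertex of an edge can always be completed on that edge. So
a solution on a connected set of edges extends outwards to all of $\Gamma$,
and the set $S$ of solutions is non-empty. Given distinct vertices $v$ and
$w$, there is a solution which omits $w$ and contains or omits $v$ as we
please. This is clear if they lie in different components. Otherwise omit all
the vertices after $v$ on the path joining them, and use the third vertex of
each edge on the path to satisfy that edge. Hence the sets
$S_v=\{s\in S:v\in s\}$ are non-empty, proper, and distinct, and no two of
them are complementary.

It follows that $(e,\lambda)\in T(b)$ is determined by the function $S\to b$
which it induces. Indeed this function has image $\lambda(e)$, which settles
the constant case. If the image has two elements, the fibres are some $S_v$
and its complement, and these determine $v$ and the two values. If it has
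three, the fibres are the $S_v$ for $v\in e$, and these determine $e$ and
$\lambda$. Now each $s\in S$ gives a functor $\C(\Gamma)\to\Set$ preserving
finite coproducts, which sends $(a,b)$ to $a+b$ and $(f,g)$ to
$\<(1+s)f,jg\>$. Together they give a faithful functor into the extensive
category $\Set^S$.

By a theorem of Erd\H os and Hajnal \cite{EH}, for each $n$ there is a finite
hypergraph $\Gamma_n$, with three-element edges and no cycles of length at
most $n$, such that every two-colouring of the vertices has a monochromatic
edge. It has no solution, so $\C_0(\Gamma_n)$ is not separated.

Let \C and $\Gamma$ be the ultraproducts of the $\C_0(\Gamma_n)$ and of the
$\Gamma_n$ over a non-principal ultrafilter. By \L o\'s's theorem, \C has
finite coproducts and $\Gamma$ has no cycles. Ultraproducts of sets commute
with finite sums. They also commute with the construction $T$, since an
element of $T(b)$ is given by an edge and three labels, subject to a
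first-order identification. Taking ultraproducts of the sets and functions
involved therefore gives a faithful functor $\C\to\C(\Gamma)$ preserving
finite coproducts, and so \C is separated. A sentence as in the statement
would fail in every $\C_0(\Gamma_n)$ and hold in their ultraproduct, contrary
to \L o\'s's theorem.
\endproof


\end{document}
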